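\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Nowhere Analytic Solutions of Delay Equations]{Nowhere Analytic
Solutions of Oscillatory Delay Equations and the Growth of Their Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Answering a question of Mallet-Paret and Nussbaum, we prove that the nonzero
solutions of $x'(t)=\sin(t^q)\,x(t-1)$ and $x'(t)=e^{it^q}x(t-1)$, $q\geq 2$,
which are bounded at $-\infty$ are nowhere analytic. For a wider class of
oscillating coefficients, we find the exact growth rate of the derivatives and
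show that analyticity holds precisely when the frequency grows at most
logarithmically.
\end{abstract}
\maketitle

\section{Introduction}
A solution of an analytic delay equation which exists for all past time is
infinitely differentiable, and it is an old problem to decide when it is
analytic. Nussbaum~\cite{Nussbaum} proved that bounded solutions are analytic
if the equation is autonomous and the delays are constant. Later work deals
with state-dependent delays \cite{Krisztin}, \cite{Hu} and with time-dependent
ones \cite{MPN-2014}, \cite{MPN-2019}; in the latter case a solution may be
analytic at some points and not at others. Here the delay is constant and the
dependence on time lies in the coefficient.

Nussbaum's method applies to $x'(t)=a(t)\,x(t-1)$ when $a$ is holomorphic and
bounded in a complex strip around a left half-line. It gives no information on
\begin{equation}\label{eq:model}
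  x'(t)=\sin(t^q)\,x(t-1)\qquad\text{and}\qquad x'(t)=e^{it^q}\,x(t-1),
\end{equation}
where $q\geq2$ is an integer, although these coefficients are entire and
bounded on $\R$. Mallet-Paret and Nussbaum~\cite{MPN-2020} showed that each of
these equations has a unique solution with any prescribed limit at $-\infty$,
that this solution also has a limit at $+\infty$, and that for the second
equation it extends holomorphically to a half-plane bounded by the real axis.
They left open whether these solutions are analytic. The best regularity
result we know of is due to Nussbaum and Vas~\cite{Nussbaum-Vas}, who proved
that they belong to a Gevrey class.

We answer the question in the negative: a nonzero solution of
\eqref{eq:model} which is bounded at $-\infty$, or just grows at most
exponentially there, is analytic at no point. In fact
(Theorem~\ref{th:model}), on every compact interval $I$,
\begin{displaymath}
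  \max_{t\in I}|x^{(k)}(t)|^{1/k}\sim\Big(\frac{k}{e\log k}\Big)^{q},
  \qquad k\to\infty .
\end{displaymath}
In particular, the Gevrey order of $x$ is exactly $q$ on every interval.
Despite this, $x$ is determined by its Taylor series at any single point
(Corollary~\ref{co:flat}).

The proof only uses the size of the coefficient near the real axis. It
therefore applies to a class of coefficients oscillating with a frequency
$\omega(|t|)$ (Definition~\ref{de:frequency}), and within this class it
locates the exact limit of validity of Nussbaum's theorem: the solutions are
analytic everywhere if $\omega(s)=O(\log s)$, and nowhere otherwise
(Theorem~\ref{th:general}). Membership of the class restricts the complex
zeros of $a$. In Section~\ref{se:generic} we remove this restriction for
almost all trigonometric polynomials in $t^q$ with zero mean; we do not know
whether there are any exceptions.

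Two ingredients come from earlier work. The formula $x(t-1)=x'(t)/a(t)$ is
used in \cite[Theorem~3.4]{MPN-2014} to carry analyticity one step into the
past; we iterate it with estimates in the complex domain. The expansion in
iterated integrals of subsection~\ref{su:iterated} is the classical
Peano--Baker series. We note that \cite{MPN-2014} also asks for a nowhere
analytic \emph{periodic} solution of an equation with a variable delay. That
is a different problem, which is not treated here.

The last section works out a one-parameter family of equations in which the
transition from analytic to nowhere analytic solutions takes place.

\section{Delay equations with an oscillating coefficient}
Let $a:\R\to\C$ be real-analytic and consider the equation
\begin{equation}\label{eq:main}
  x'(t)=a(t)\,x(t-1).
\end{equation}
A solution on a left half-line extends uniquely to $\R$ by successive
integrations and is $C^\infty$, so all our solutions are defined on $\R$. We
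call a solution \emph{moderate} if $|x(t)|\leq Ke^{K|t|}$ for some $K$ and all
$t\leq0$. The letter $I$ always denotes a compact interval of positive length,
and $\|f\|_I=\max_I|f|$. Recall that $f$ is of \emph{Gevrey order $s$} on $I$
if $\|f^{(k)}\|_I^{1/k}=O(k^s)$, and that order $1$ means analyticity.

For integers $n\geq0$ we write
\begin{equation}\label{eq:chain}
  x_n(t)=x(t-n),\quad a_n(t)=a(t-n),\qquad\text{so that}\quad
  x_n'=a_n\,x_{n+1}.
\end{equation}

\subsection{The frequency of the coefficient}
Let $\omega:[0,\infty)\to[1,\infty)$ be continuous and nondecreasing, and
assume that there is a real number $q\geq1$ such that
$\omega(cs)/\omega(s)\to c^{q-1}$ as $s\to\infty$, for every $c>0$. Set
\begin{displaymath}
  \lambda(s)=\int_0^s\omega(u)\,du,\qquad
  M_k=\lambda\Big(\frac{k}{e\log k}\Big).
\end{displaymath}
Karamata's theorem \cite[Theorem~1.5.11]{BGT} says that
\begin{equation}\label{eq:karamata}
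  s\lambda'(s)/\lambda(s)=s\,\omega(s)/\lambda(s)\longrightarrow q.
\end{equation}
Integrating, one gets $\lambda(cs)\sim c^q\lambda(s)$, locally uniformly in
$c>0$, and
\begin{equation}\label{eq:potter}
  \log\lambda(s)\sim q\log s,\qquad
  \lambda(cs)\leq c^{q+\eps}\lambda(s)\quad (c\geq1,\ s\geq s_\eps),
\end{equation}
for any $\eps>0$. As $\omega$ is monotone, $\omega(s+O(1))\sim\omega(s)$ and
\begin{equation}\label{eq:sums}
  \lambda(n-1)\leq\sum_{j=0}^{n-1}\omega(j)\leq\lambda(n)\leq n\,\omega(n).
\end{equation}
Moreover, $\omega(2s)\leq2^q\omega(s)$ for large $s$, which implies
$\omega(n)\leq C\,(n/(j+1))^q\,\omega(j)$ for $0\leq j<n$. Since
$n^n/n!\leq e^n$, this gives
\begin{equation}\label{eq:product}
  \prod_{j=0}^{n-1}\frac{\omega(n)}{\omega(j)}=e^{O(n)}.
\end{equation}
Finally, if $n=\lfloor k/\log k\rfloor$, then
\begin{equation}\label{eq:Mk}
  M_k\sim e^{-q}\lambda(n),\qquad
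  \frac{M_k}{k}\sim\frac{e^{-q}}{q}\,\frac{\omega(n)}{\log n}.
\end{equation}

\begin{definition}\label{de:frequency}
The coefficient $a$ has \emph{frequency at most $\omega$} if for every
$\eps>0$ there are $A\geq1$ and $T$ such that $a$ extends holomorphically to a
neighbourhood of $\{t+iy\mid t\leq-T,\ |y|\leq1\}$ and
\begin{equation}\tag{U}\label{eq:U}
  |a(t+iy)|\leq A\,e^{(1+\eps)\,\omega(|t|)\,|y|},
  \qquad t\leq-T,\ |y|\leq1 .
\end{equation}
It has \emph{frequency $\omega$} if, in addition, one of the functions $a$,
$\bar a$ satisfies, for every $\eps>0$ and suitable $A$ and $T$,
\begin{equation}\tag{L}\label{eq:L}
  |a(t+iy)|\geq A^{-1}\min\{1,\omega(|t|)\,y\}^{A}\,
  e^{(1-\eps)\,\omega(|t|)\,y},\qquad t\leq-T,\ 0<y\leq1 .
\end{equation}
\end{definition}

Here $\bar a$ stands for the holomorphic extension of
$t\mapsto\overline{a(t)}$. Since $\bar x$ solves the equation with coefficient
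$\bar a$, in the proofs we may, and shall, assume that \eqref{eq:L} holds for
$a$ itself. Notice that \eqref{eq:L} allows zeros on the real axis.

\begin{lemma}\label{le:examples}
Let $m\geq1$ and $P(w)=\sum_{|l|\leq m}p_l\,w^l$. Let $\varphi:\R\to\R$ be
real-analytic, with a holomorphic extension near a half-strip as above which
satisfies $\varphi'(t+iy)\sim\pm\,\omega(|t|)/m$ as $t\to-\infty$, uniformly
for $|y|\leq1$. Then $a=P(e^{i\varphi})$ has frequency at most $\omega$, with
constants which are uniform for $P$ in a bounded set. If $p_m\neq0$ and $P$
has no zeros in $|w|>1$, then $a$ has frequency $\omega$.
\end{lemma}
\begin{proof}
Passing to $\bar a$ conjugates the coefficients of $P$ and changes $\varphi$
into $-\varphi$, so we may assume that the sign is negative. Then
$|e^{i\varphi(t+iy)}|=e^u$, where
\begin{displaymath}
  u=-\int_0^y\re\varphi'(t+is)\,ds=(1+o(1))\,\omega(|t|)\,y/m .
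\end{displaymath}
This gives \eqref{eq:U}. Under the additional hypothesis, $w^mP(w)$ has its
$2m$ roots in the closed unit disc. Hence
$|P(w)|\geq|p_m|\,e^{mu}(1-e^{-u})^{2m}$ for $|w|=e^u>1$, and \eqref{eq:L}
follows from $1-e^{-u}\geq\frac12\min\{1,u\}$.
\end{proof}

We shall use both conditions in the following local form.

\begin{lemma}\label{le:local}
Let $I$ be an interval and $0<\eps<1$.
\begin{enumerate}
\item If \eqref{eq:U} holds, there are $0<r\leq1$ and $A\geq1$ such that all
the $a_j$, $j\geq0$, are holomorphic near $I+i[-r,r]$ and satisfy there
\begin{equation}\label{eq:Uloc}
  |a_j(t+iy)|\leq A\,e^{(1+\eps)\,\omega(j)\,|y|}.
\end{equation}
\item If \eqref{eq:L} holds too, one can choose $r$, $A$ and $t_0$ so that
$[t_0-r,t_0+r]\subseteq I$ and, for all $j\geq0$, $|t-t_0|\leq r$ and
$0<y\leq r$,
\begin{equation}\label{eq:Lloc}
  |a_j(t+iy)|\geq A^{-1}\min\{1,\omega(j)\,y\}^{A}\,
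  e^{(1-\eps)\,\omega(j)\,y}.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\omega(|t-j|)\sim\omega(j)$ uniformly for $t\in I$. Thus for large
$j$ both inequalities follow from Definition~\ref{de:frequency}, applied with
$\eps/2$. The remaining $a_j$ are finite in number and holomorphic near $I$.
In case (2) they are not identically zero, so there is an interior point $t_0$
of $I$ at which none of them vanishes. It is now enough to decrease $r$ and
increase $A$.
\end{proof}

\subsection{Outline of the method}
This subsection is only motivation. By \eqref{eq:chain}, $x$ is obtained from
$x_n$ by multiplying successively by $a_{n-1},\ldots,a_0$ and integrating each
time. This creates frequencies up to $\lambda(n)$, the extreme one with
amplitude about $\lambda(n)^{-n}$, which should contribute $\lambda(n)^{k-n}$
to $x^{(k)}$. The largest contribution is read off from the Newton polygon of
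the points $(\log\lambda(n),\,n\log\lambda(n))$: its supporting line of slope
$k$ touches it near $n=k/\log k$, and the value obtained is $M_k^k\,e^{o(k)}$.

The difficulty is to rule out cancellations. To do so we read \eqref{eq:chain}
in the other direction, $x_{n+1}=x_n'/a_n$. In the upper half-plane the $n$
divisions produce a factor $e^{-\lambda(n)y}$. If $x$ were very close to a
function with frequencies below $\lambda(n)$, this factor would make $x_n$
extremely small slightly above the real axis, and then on the axis itself.
Lemma~\ref{le:decay} below shows that this cannot happen.

\subsection{Iterated integrals}\label{su:iterated}
Given a base point $\zeta$, define $J_{n,0}=1$ and
\begin{displaymath}
  J_{n,l}(z;\zeta)=\int_\zeta^z a_n(u)\,J_{n+1,l-1}(u;\zeta)\,du,
  \qquad l\geq1,
\end{displaymath}
integrating along the segment $[\zeta,z]$. These functions are holomorphic in
$z$ on any convex open set containing $\zeta$ where the $a_j$ involved are.
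Let $f_n,\ldots,f_{n+L}$ satisfy $f_j'=a_jf_{j+1}$ on $[\zeta,z]$ for
$n\leq j<n+L$. Integrating $L$ times, we obtain
\begin{equation}\label{eq:expansion}
  f_n(z)=\sum_{l=0}^{L-1}f_{n+l}(\zeta)\,J_{n,l}(z;\zeta)+R_L,
\end{equation}
and, with $\alpha_j=\max_{[\zeta,z]}|a_j|$,
\begin{equation}\label{eq:expansion-bounds}
  |J_{n,l}(z;\zeta)|\leq\frac{|z-\zeta|^l}{l!}\prod_{j=n}^{n+l-1}\alpha_j,
  \qquad
  |R_L|\leq\max_{[\zeta,z]}|f_{n+L}|\,
  \frac{|z-\zeta|^L}{L!}\prod_{j=n}^{n+L-1}\alpha_j .
\end{equation}

\begin{lemma}\label{le:decay}
Assume that $a$ is bounded on $(-\infty,0]$, and let $x$ be a nonzero moderate
solution. For any $t_0\in\R$ and $\delta>0$ there is $b>0$ such that, for all
large $n$,
\begin{displaymath}
  \max_{n\leq j\leq(1+\delta)n}|x_j(t_0)|\geq e^{-bn}.
\end{displaymath}
\end{lemma}
\begin{proof}
Let $\alpha=\sup_{t\leq t_0+1}|a(t)|$ and $\mu_n=\|x_n\|_{[t_0,t_0+1]}$. From
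\eqref{eq:chain} and $x_n(t_0)=x_{n+1}(t_0+1)$ we get
$\mu_n\leq(1+\alpha)\mu_{n+1}$. Some $\mu_n$ is positive because $x\neq0$, so
that $\mu_n\geq c\,(1+\alpha)^{-n}$ for some $c>0$ and all large $n$. On the
other hand, \eqref{eq:expansion} with $\zeta=t_0$ and
$L=\lfloor\delta n\rfloor+1$ gives
\begin{displaymath}
  \mu_n\leq e^{\alpha}\max_{n\leq j\leq(1+\delta)n}|x_j(t_0)|
  +\frac{\alpha^L}{L!}\,\mu_{n+L}.
\end{displaymath}
As $x$ is moderate, $\mu_{n+L}\leq e^{O(n)}$. The last term thus decreases
faster than any exponential in $n$, and the result follows.
\end{proof}

\begin{corollary}\label{co:flat}
If $a\neq0$ is bounded on $(-\infty,0]$, then a moderate solution is
determined by its Taylor series at any point.
\end{corollary}
\begin{proof}
Suppose that $x$ is flat at $t_0$. Each $a_n$ has finite order at $t_0$, so by
\eqref{eq:chain} and induction every $x_n$ is flat at $t_0$.
Lemma~\ref{le:decay} then forces $x=0$.
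\end{proof}

\section{Growth of the derivatives}
Our aim in this section is to establish the two theorems below. The second
one, a special case of the first, answers the question in \cite{MPN-2020}.

\begin{theorem}\label{th:general}
Let $a$ have frequency $\omega$ and let $x$ be a nonzero moderate solution of
\eqref{eq:main}.
\begin{enumerate}
\item If $\omega(s)=O(\log s)$, then $x$ is analytic on $\R$.
\item Otherwise $x$ is analytic at no point, and its Taylor series has radius
of convergence zero at every point of a dense $G_\delta$ subset of $\R$.
\item If $\omega(s)/\log s\to\infty$, then $\|x^{(k)}\|_I^{1/k}\sim M_k$ as
$k\to\infty$, for every interval $I$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:model}
Let $q\geq2$ be an integer and let $x$ be a nonzero moderate solution of one
of the equations \eqref{eq:model}. For every interval $I$,
\begin{displaymath}
  \lim_{k\to\infty}\Big(\frac{\log k}{k}\Big)^{q}\,\|x^{(k)}\|_I^{1/k}=e^{-q}.
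\end{displaymath}
In particular, $x$ is nowhere analytic, and it is of Gevrey order $s$ on $I$
if and only if $s\geq q$.
\end{theorem}

\subsection{A majorant for the derivatives}
The upper bound needs only condition \eqref{eq:U}.

\begin{proposition}\label{pr:upper}
Let $a$ have frequency at most $\omega$ and let $x$ be a moderate solution. If
$\omega(s)=O(\log s)$, then $x$ is analytic. If $\omega(s)/\log s\to\infty$,
then, for every interval $I$,
\begin{displaymath}
  \|x^{(k)}\|_I^{1/k}\leq(1+o(1))\,M_k .
\end{displaymath}
This estimate is uniform in any family of coefficients and solutions for which
the constants in \eqref{eq:Uloc}, and a constant $C$ with $\|x_n\|_I\leq C^n$
for $n\geq1$, can be chosen uniformly.
\end{proposition}
\begin{proof}
Fix $0<\eps<1/4$ and apply Lemma~\ref{le:local}(1) to $I+[-1,1]$. Let $t\in I$
and $k\geq1$. By \eqref{eq:expansion}, for real $z$ near $t$,
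\begin{displaymath}
  x(z)=\sum_{n=0}^{k}x_n(t)\,J_{0,n}(z;t)+O(|z-t|^{k+1}).
\end{displaymath}
Hence $x^{(k)}(t)$ is the $k$-th derivative of the sum at $z=t$. We estimate
the derivative of $J_{0,n}$ by Cauchy's inequality on a circle of radius
$\rho_n\leq r$. Using \eqref{eq:expansion-bounds}, \eqref{eq:Uloc} and
\eqref{eq:sums}, we find $C\geq1$ such that
\begin{equation}\label{eq:majorant}
  \|x^{(k)}\|_I\leq\sum_{n=1}^{k}C^n\,\frac{k!}{n!}\,\rho_n^{\,n-k}\,
  e^{(1+\eps)\lambda(n)\rho_n}
\end{equation}
for any choice of the radii $\rho_n\in(0,r]$.

If $\omega(s)=O(\log s)$, then $\lambda(n)=O(n\log(n+1))$. Taking all the
$\rho_n$ equal to a small constant, the exponential in \eqref{eq:majorant} is
at most $(n+1)^n\leq e^n\,n!$. Thus $\|x^{(k)}\|_I\leq C_1^k\,k!$, and $x$ is
analytic.

Assume now that $\omega(s)/\log s\to\infty$. Put $N=k/(e\log k)$, so that
$M_k=\lambda(N)$, and
\begin{displaymath}
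  \Lambda_n=(1+\eps)\,\lambda(\max\{n,N\}),\qquad \rho_n=k/\Lambda_n .
\end{displaymath}
By \eqref{eq:Mk}, $\rho_n\leq k/M_k\leq r$ for large $k$. Since
$k!\,e^k\leq e\,k^{k+1}$ and $n!\geq(n/e)^n$, inequality \eqref{eq:majorant}
gives
\begin{displaymath}
  \|x^{(k)}\|_I\leq e\,k^2\max_{1\leq n\leq k}\tau_n,\qquad
  \tau_n=\Big(\frac{Cek}{n}\Big)^{n}\Lambda_n^{k-n}.
\end{displaymath}
The first factor of $\tau_n$ increases with $n\in[1,k]$. Hence, for $n\leq N$,
\begin{displaymath}
  \tau_n^{1/k}\leq(Ce^2\log k)^{N/k}(1+\eps)M_k=(1+\eps+o(1))\,M_k .
\end{displaymath}
If $n=cN$ with $c\geq1$, then by \eqref{eq:potter} we have, for $k$ large
independently of $c$,
\begin{displaymath}
  k^{q-\eps}\leq\lambda(n)\leq c^{q+\eps}M_k,\qquad Cek/n\leq k^{\eps}.
\end{displaymath}
As $k^{n/k}=e^{c/e}$, it follows that
\begin{displaymath}
  \tau_n^{1/k}\leq(1+\eps)\,M_k\,c^{q+\eps}e^{-(q-2\eps)c/e}
  \leq(1+\eps)\Big(\frac{q+\eps}{q-2\eps}\Big)^{q+\eps}M_k,
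\end{displaymath}
where the last step is a maximization over $c>0$. Letting $\eps\to0$ proves
the estimate. Only $r$ and $C$ depend on $a$ and $x$, which gives the
uniformity.
\end{proof}

\subsection{Approximation by polynomials}
We need two classical inequalities. The first is the two-constants theorem
\cite[Section~4.3]{Ransford} for a half-disc. Let $F$ be holomorphic near
$D=\{|z-z_0|\leq R,\ \im z\geq\im z_0\}$, with $|F|\leq m_0$ on the diameter
and $|F|\leq m_1$ on $D$, where $0<m_0\leq m_1$. Then
\begin{equation}\label{eq:two-constants}
  \log|F(z)|\leq\log m_0+\frac{3\,\im(z-z_0)}{R}\,\log\frac{m_1}{m_0}
\end{equation}
for $z\in D$ with $|z-z_0|\leq3R/4$. Indeed, in the unit half-disc the
harmonic measure of the arc is $\frac2\pi\arctan\frac{2\im w}{1-|w|^2}$, which
is at most $3\im w$ for $|w|\leq3/4$.

The second is Bernstein's lemma \cite[Section~5.5]{Ransford}: a polynomial $g$
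of degree at most $d$ satisfies $|g(z)|\leq\|g\|_{[-r,r]}\,e^{d\,G(z/r)}$,
where $G(w)=|\im\arcsin w|$ is the Green function of the complement of
$[-1,1]$. In particular,
\begin{equation}\label{eq:bernstein}
  |g(z)|\leq\|g\|_{[-r,r]}\,
  \exp\Big(\frac{d\,|\im z|}{\sqrt{r^2-|z|^2}}\Big),\qquad|z|<r .
\end{equation}

The next result is the main step of the paper.

\begin{proposition}\label{pr:approximation}
Assume \eqref{eq:U} and \eqref{eq:L}, and let $x$ be a nonzero moderate
solution. Let $0<\eps<1/10$ and take $t_0$ and $r$ as in
Lemma~\ref{le:local}(2). Let $\mathcal N$ be an infinite set of positive
integers along which $\omega(n)/\log n\to\infty$. Then, for all large
$n\in\mathcal N$, every polynomial $g$ of degree at most
$(1-4\eps)\,r\,\lambda(n)$ satisfies
\begin{displaymath}
  \|x-g\|_{[t_0-r,t_0+r]}>\lambda(n)^{-(1+2\eps)n}.
\end{displaymath}
\end{proposition}
\begin{proof}
After a translation of the variable we may take $t_0=0$. We write $y=\im z$
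and
\begin{gather*}
  \Lambda=\lambda(n),\qquad \eta=\Lambda^{-(1+2\eps)n},\qquad
  n'=\lfloor(1+\eps)n\rfloor,\\
  h=1/\omega(n),\qquad B=\sqrt{\log n},\qquad H=Bh .
\end{gather*}
Suppose that for infinitely many $n\in\mathcal N$ there is a polynomial $g$ of
the given degree with $\|x-g\|_{[-r,r]}\leq\eta$. From now on $n$ tends to
infinity through these values. Implied constants may depend on $a$, $x$,
$\omega$, $\eps$ and $r$, but not on $n$, $j$ or $z$. By \eqref{eq:karamata},
\eqref{eq:potter} and the hypothesis on $\mathcal N$,
\begin{equation}\label{eq:scales}
  \Lambda h\sim n/q,\qquad \log\Lambda\sim q\log n,\qquad
  n\log n=o(\Lambda),\qquad H\to0 .
\end{equation}
Fix $0<\rho<r/2$ so small that $r/\sqrt{r^2-4\rho^2}\leq1+\eps$, and let
$\Delta$ be the disc $|z|\leq2\rho$.

\medskip\noindent\textsl{Step 1: the backward iteration.}
For $f$ holomorphic near $\Delta$, put $f_0=f$ and $f_{j+1}=f_j'/a_j$. By
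\eqref{eq:Lloc}, these functions are holomorphic at the points of $\Delta$
with $y>0$. Let $y\geq h$ and assume that the closed disc $D_z$ of centre $z$
and radius $h/2$ lies in $\Delta$. We claim that
\begin{equation}\label{eq:backward}
  |f_j(z)|\leq e^{O(n)}\,\Lambda^{(1+\eps)n}\,e^{-(1-2\eps)\Lambda y}\,
  \max_{D_z}|f|,\qquad n\leq j\leq n' .
\end{equation}
To see this, apply Cauchy's inequality $j$ times, reducing the radius by
$h/(2j)$ each time. We get
\begin{displaymath}
  |f_j(z)|\leq\Big(\frac{2j}{h}\Big)^{j}\,\max_{D_z}|f|\,
  \prod_{l=0}^{j-1}\max_{D_z}\frac1{|a_l|}.
\end{displaymath}
Here $2j/h=O(\Lambda)$ by \eqref{eq:scales}. On $D_z$ the imaginary part is at
least $y-h/2\geq h/2$, so by \eqref{eq:Lloc} the product is at most
\begin{displaymath}
  A^j\Big(2^j\prod_{l=0}^{n-1}\frac{\omega(n)}{\omega(l)}\Big)^{A}
  \exp\Big(-(1-\eps)\big(y-\tfrac h2\big)\sum_{l=0}^{n-1}\omega(l)\Big).
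\end{displaymath}
The last sum is at least $\lambda(n-1)\geq(1-\eps)\Lambda$. Together with
\eqref{eq:product} and $\Lambda h=O(n)$, this proves \eqref{eq:backward}.

By \eqref{eq:bernstein} and the choice of $\rho$,
\begin{equation}\label{eq:g}
  |g(z)|\leq O(1)\,e^{(1-3\eps)\Lambda|y|},\qquad z\in\Delta .
\end{equation}
Let $D=\{|z-ih|\leq\rho,\ y\geq h\}$. Applying \eqref{eq:backward} to $f=g$
gives
\begin{equation}\label{eq:gj}
  |g_j(z)|\leq e^{O(n\log n)}\,e^{-\eps\Lambda y},
  \qquad z\in D,\ n\leq j\leq n' .
\end{equation}

\medskip\noindent\textsl{Step 2: a holomorphic substitute for $x$.}
Let $L=\lceil3q\rceil\,n$ and
\begin{displaymath}
  S_j(z)=\sum_{l=0}^{L-j-1}x_{j+l}(0)\,J_{j,l}(z;0),\qquad0\leq j\leq n' .
\end{displaymath}
These functions are holomorphic near $\Delta$. By the definition of $J_{j,l}$
they satisfy $S_j(0)=x_j(0)$, and $S_j'=a_jS_{j+1}$ for $j<n'$. Since $x$ is
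moderate and $\lambda(L)=O(\Lambda)$, inequalities
\eqref{eq:expansion-bounds}, \eqref{eq:Uloc} and \eqref{eq:sums} give
\begin{equation}\label{eq:S}
  |S_j(z)|\leq e^{O(n+\Lambda|y|)},\qquad z\in\Delta .
\end{equation}
On $[-r,r]$ we have $|x-S_0|\leq e^{O(n)}/L!$, by \eqref{eq:expansion}. This
is less than $\eta$ for large $n$, because
$\log L!\sim\lceil3q\rceil\,n\log n$ while
$\log(1/\eta)\sim(1+2\eps)\,q\,n\log n$.

Consider $f=g-S_0$, for which $f_j=g_j-S_j$. We have $|f|\leq2\eta$ on
$[-2\rho,2\rho]$, and $|f|\leq e^{O(\Lambda)}$ on $\Delta$ by \eqref{eq:g} and
\eqref{eq:S}. As $\log(1/\eta)=o(\Lambda)$, inequality
\eqref{eq:two-constants} on the upper half of $\Delta$ yields
\begin{displaymath}
  |f(z)|\leq\eta\,e^{O(\Lambda H)}=\eta\,e^{O(nB)},
  \qquad|z|\leq3\rho/2,\ 0\leq y\leq2H .
\end{displaymath}
Inserting this into \eqref{eq:backward}, we obtain, for $|\re z|\leq\rho$,
$h\leq y\leq H$ and $n\leq j\leq n'$,
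\begin{equation}\label{eq:close}
  |g_j(z)-S_j(z)|\leq e^{O(nB)}\,\Lambda^{-\eps n}\leq n^{-\eps n/2}.
\end{equation}

\medskip\noindent\textsl{Step 3: smallness at height $H$.}
Let $n\leq j\leq n'$ and $F(z)=g_j(z)\,e^{-i\eps\Lambda z}$, so that
$|F|=|g_j|\,e^{\eps\Lambda y}$. On $D$ we have $|F|\leq e^{O(n\log n)}$, by
\eqref{eq:gj}. On the diameter of $D$, where $y=h$, inequalities \eqref{eq:S}
and \eqref{eq:close} give the better bound $|F|\leq e^{O(n)}$. By
\eqref{eq:two-constants} and \eqref{eq:scales},
\begin{displaymath}
  \log|F(iH)|\leq O(n)+O(H\,n\log n)=o(\Lambda H).
\end{displaymath}
Therefore $\log|g_j(iH)|\leq-(\eps+o(1))\Lambda H$. Since
$\Lambda H\sim nB/q$, another application of \eqref{eq:close} shows that, for
large $n$,
\begin{equation}\label{eq:small}
  |S_j(iH)|\leq e^{-\eps nB/(2q)},\qquad n\leq j\leq n' .
\end{equation}

\medskip\noindent\textsl{Step 4: return to the real axis.}
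On the segment $[iH,0]$, all the $|a_l|$ with $l\leq n'$ are bounded by
\begin{displaymath}
  \alpha=A\,e^{2\omega(2n)H}=e^{O(B)}=o(n),
\end{displaymath}
and $|S_{n'}|\leq e^{O(nB)}$ by \eqref{eq:S}. Let $n\leq j\leq(1+\eps/2)n$, so
that $\eps n/3\leq n'-j\leq n$. Apply \eqref{eq:expansion} to
$S_j,\ldots,S_{n'}$, with $\zeta=iH$ and $z=0$. By \eqref{eq:small},
\begin{displaymath}
  |x_j(0)|=|S_j(0)|\leq e^{\alpha}\,e^{-\eps nB/(2q)}
  +\frac{e^{O(nB)}}{(n'-j)!}\leq e^{-\eps nB/(3q)}
\end{displaymath}
for large $n$. As $B\to\infty$, this contradicts Lemma~\ref{le:decay} with
$\delta=\eps/2$.
\end{proof}

\subsection{The lower bound}
It remains to translate Proposition~\ref{pr:approximation} into a statement
about derivatives.

\begin{proposition}\label{pr:lower}
Let $a$ have frequency $\omega$ and let $x$ be a nonzero moderate solution. If
$k\to\infty$ along a sequence for which $M_k/k\to\infty$, then, for every
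interval $I$,
\begin{displaymath}
  \liminf\ \|x^{(k)}\|_I^{1/k}/M_k\geq1 .
\end{displaymath}
\end{proposition}
\begin{proof}
We first recall a standard estimate (compare \cite[Chapter~7]{Trefethen}). The
Chebyshev coefficients
$c_j(f)=\frac2\pi\int_0^\pi f(\cos\theta)\cos j\theta\,d\theta$ of
$f\in C^\infty[-1,1]$ satisfy $|c_j(f)|\leq2\|f\|_{[-1,1]}$ and, integrating
by parts, $2j\,c_j(f)=c_{j-1}(f')-c_{j+1}(f')$. Hence
$|c_j(f)|\leq2\|f^{(k)}\|_{[-1,1]}\,(j-k)^{-k}$ for $j>k$. Summing over $j>d$
and rescaling, we see that for $d>k\geq2$ and $I'=[t_0-r,t_0+r]$ there is a
polynomial $g$ of degree at most $d$ with
\begin{equation}\label{eq:chebyshev}
  \|x-g\|_{I'}\leq2d\,\Big(\frac{r}{d-k}\Big)^{k}\,\|x^{(k)}\|_{I'} .
\end{equation}

Now fix $0<\eps<1/10$ and take $I'\subseteq I$ as in Lemma~\ref{le:local}(2).
Let $n=\lfloor k/\log k\rfloor$ and
$d=\lfloor(1-4\eps)\,r\,\lambda(n)\rfloor$. By \eqref{eq:Mk}, along our
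sequence $\omega(n)/\log n\to\infty$ and $k=o(d)$.
Proposition~\ref{pr:approximation} and \eqref{eq:chebyshev} give, for large
$k$,
\begin{displaymath}
  \|x^{(k)}\|_I^{1/k}\geq(2d)^{-1/k}\cdot\frac{d-k}{r}\cdot
  \lambda(n)^{-(1+2\eps)n/k}.
\end{displaymath}
The first factor tends to $1$, the second is asymptotic to
$(1-4\eps)\,e^qM_k$ by \eqref{eq:Mk}, and the third tends to
$e^{-(1+2\eps)q}$ by \eqref{eq:potter}. The lower limit is thus at least
$(1-4\eps)\,e^{-2q\eps}$, and $\eps$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Statement (1) is part of Proposition~\ref{pr:upper}, and (3) follows from
Propositions~\ref{pr:upper} and~\ref{pr:lower} together with \eqref{eq:Mk}.

For (2), notice that $\omega(n)/\log n$ is unbounded on the integers, because
$\omega$ is monotone, and that $\lfloor k/\log k\rfloor$ takes every large
integer value. By \eqref{eq:Mk}, there is a sequence along which
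$M_k/k\to\infty$. Proposition~\ref{pr:lower} then shows that
$\|x^{(k)}\|_I^{1/k}/k$ is unbounded for every $I$, so $x$ is analytic at no
point. It also shows that each of the open sets
\begin{displaymath}
  U_l=\{t\in\R\mid|x^{(k)}(t)|>(lk)^k\text{ for some }k\geq l\},
  \qquad l=1,2,\ldots,
\end{displaymath}
is dense. Their intersection is dense by Baire's theorem, and at each of its
points the Taylor series of $x$ has radius of convergence zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:model}]
Apply Lemma~\ref{le:examples} with $m=1$, $\varphi(t)=t^q$,
$\omega(s)=\max\{1,qs^{q-1}\}$, and either $P(w)=(w-w^{-1})/(2i)$ or $P(w)=w$.
Neither has zeros in $|w|>1$, so both coefficients have frequency $\omega$.
Since $\lambda(s)\sim s^q$, we have $M_k\sim(k/(e\log k))^q$, and the result
is Theorem~\ref{th:general}(3).
\end{proof}

\section{Generic trigonometric coefficients}\label{se:generic}
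In this section $q\geq2$ and $m\geq1$ are fixed integers. For
$p=(p_l)_{0<|l|\leq m}\in\C^{2m}$ we consider the coefficient
\begin{displaymath}
  a^p(t)=\sum_{0<|l|\leq m}p_l\,e^{i\,l\,t^q}.
\end{displaymath}
By Lemma~\ref{le:examples} it has frequency at most
$\omega(s)=\max\{1,mqs^{q-1}\}$, and here $M_k\sim m\,(k/(e\log k))^q$.
Condition \eqref{eq:L} may fail, but the lower bound survives for almost every
$p$.

\begin{theorem}\label{th:generic}
There is a pluripolar set $E\subset\C^{2m}$ with the following property. If
$p\notin E$ and $x$ is a nonzero solution of $x'(t)=a^p(t)\,x(t-1)$ which is
bounded on $(-\infty,0]$, then, for every interval $I$,
\begin{displaymath}
  \limsup_{k\to\infty}\Big(\frac{\log k}{k}\Big)^{q}\,\|x^{(k)}\|_I^{1/k}
  =m\,e^{-q}.
\end{displaymath}
In particular, $x$ is nowhere analytic.
\end{theorem}

\begin{remark}
A pluripolar set has Lebesgue measure zero in $\C^{2m}$, and also in the real
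form $\{p_{-l}=\overline{p_l}\}$. The theorem therefore covers almost every
real-valued coefficient as well.
\end{remark}

We shall use the following theorem of Bedford and Taylor~\cite{BT}; see also
\cite[Section~4.7]{Klimek}. Let $(v_k)$ be a sequence of plurisubharmonic
functions on a domain, uniformly bounded above, and let $v=\limsup v_k$ be not
identically $-\infty$. Then the upper semicontinuous regularization $v^*$ is
plurisubharmonic and $\{v<v^*\}$ is pluripolar. Recall also that a countable
union of pluripolar sets is pluripolar.

\begin{proof}[Proof of Theorem~\ref{th:generic}]
Fix an integer $R\geq2$ and let $\Omega=\{p\mid\sum|p_l|<R\}$. We first
construct a solution depending holomorphically on $p\in\Omega$. For $T\geq1$,
let $X$ be the Banach space of continuous functions on $(-\infty,-T]$ with
finite norm $\|u\|=\sup e^{t+T}|u(t)|$, and put
\begin{displaymath}
  (\mathcal K_pu)(t)=\int_{-T}^ta^p(s)\,u(s-1)\,ds,\qquad
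  \Phi(t)=\int_{-T}^ta^p(s)\,ds .
\end{displaymath}
Then $\|\mathcal K_p\|\leq eR$. An integration by parts gives
$|\Phi(t)|\leq CR\,T^{1-q}$ for $t\leq-T$, with $C$ an absolute constant.
Another one gives
\begin{displaymath}
  (\mathcal K_p^2u)(t)=\Phi(t)\,(\mathcal K_pu)(t-1)
  -\int_{-T}^t\Phi(s)\,a^p(s-1)\,u(s-2)\,ds,
\end{displaymath}
so that $\|\mathcal K_p^2\|\leq2e^2CR^2\,T^{1-q}$. Choose $T$ making this at
most $1/2$. Then $\mathrm{Id}-\mathcal K_p$ is invertible, and
$x^p=(\mathrm{Id}-\mathcal K_p)^{-1}1$ is a bounded holomorphic function of
$p\in\Omega$ with values in $X$. It is a moderate solution with $x^p(-T)=1$,
which we extend to $\R$. A solution $x$ bounded on $(-\infty,0]$ satisfies
$x=x(-T)+\mathcal K_px$ in $X$, so it is a multiple of $x^p$. It is thus
enough to study $x^p$.

By the equation, $(x^p)^{(k)}(t)$ is continuous in $(t,p)$ and holomorphic in
$p$. Hence, for a fixed interval $I$, the functions
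\begin{displaymath}
  v_k(p)=\frac1k\log\|(x^p)^{(k)}\|_I-\log M_k
\end{displaymath}
are plurisubharmonic on $\Omega$. By the uniform estimate in
Proposition~\ref{pr:upper}, $\sup_\Omega v_k\leq o(1)$. Thus $v=\limsup v_k$
satisfies $v^*\leq0$. At the point of $\Omega$ for which
$a^p(t)=e^{imt^q}$, Lemma~\ref{le:examples} and Theorem~\ref{th:general}(3)
give $v=0$. The maximum principle implies $v^*\equiv0$, so that $v=0$ outside
a pluripolar set $E_{R,I}$.

Let $E$ be the union of the $E_{R,I}$ over all $R$ and all $I$ with rational
endpoints. For $p\notin E$, the lower bound holds on any interval, since it
contains one with rational endpoints. The upper bound is
Proposition~\ref{pr:upper}.
\end{proof}

\section{A worked example}
For $\beta>0$, take the equation
\begin{equation}\label{eq:example}
  x'(t)=\Big(1+\sin\big(t\log^{\beta}(e+t^2)\big)\Big)\,x(t-1).
\end{equation}
Its coefficient is real-analytic and takes values in $[0,2]$.

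Let us first check that there is a nonzero solution bounded on $(-\infty,0]$.
For each positive integer $N$, solve \eqref{eq:example} for $t\geq-N$ with
constant positive data on $[-N-1,-N]$, and normalize the result so that its
value at $0$ is $1$. These functions are positive and nondecreasing. On
$[-N-1,0]$ they are therefore bounded by $1$ and Lipschitz with constant $2$.
By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly on
$(-\infty,0]$ to a bounded solution with $x(0)=1$.

The coefficient is $P(e^{i\varphi})$, where
\begin{displaymath}
  P(w)=\frac{(w+i)^2}{2iw},\qquad\varphi(t)=t\log^\beta(e+t^2).
\end{displaymath}
By Lemma~\ref{le:examples} it has frequency $\omega(s)=\log^\beta(e+s^2)$, for
which $q=1$. In particular, it is unbounded in every strip around a left
half-line, so Nussbaum's method does not apply for any $\beta>0$. We have
$\lambda(s)\sim s\,(2\log s)^\beta$, and hence
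\begin{displaymath}
  M_k\sim\frac{2^\beta}{e}\,k\,(\log k)^{\beta-1}.
\end{displaymath}
Theorem~\ref{th:general} now describes every nonzero moderate solution of
\eqref{eq:example}. If $\beta\leq1$, it is analytic on $\R$. If $\beta>1$, it
is nowhere analytic and $\|x^{(k)}\|_I^{1/k}\sim M_k$ on every interval, so
that it is of Gevrey order $s$ for all $s>1$ but not for $s=1$.

\end{document}
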